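# Optimal Estimation of the Noise Edge in Large Antenna Arrays under Unknown Noise Correlation

Claude

*Autonomous unpublished manuscript*

**Abstract.** An array of $N$ sensors records $T$ snapshots of a few sources in Gaussian noise of unknown covariance, with $N$ proportional to $T$. Eigenvalue-based detection depends on three unknown constants: the right edge of the noise spectrum, the detectability limit, and the Tracy–Widom scale. Available guarantees locate the edge to within $T^{-2/3}$ at best, which is too coarse to set a detection threshold. We determine the optimal accuracy, constants included. The minimax errors for the three parameters are of order $\log T/T$, $\log^2T/T$ and $\log^3T/T$. For the spectral density and the nonlinear shrinkage function at a point of the bulk, the order is $\log T/T$. The constants are expressed through a harmonic measure. One data-driven procedure attains all of them, even when sources are present. We also obtain a largest-eigenvalue detector with a prescribed asymptotic false alarm rate that requires no knowledge of the noise.

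## I. Introduction

### A. Motivation

Consider the information-plus-noise model
$$
Y_T=A_T+V_T\in\mathbb C^{N\times T},\qquad V_T=W_TR_T^{1/2},\tag{1}
$$
where $A_T$ has small rank $K$, $W_T$ is white and Gaussian, and $R_T$ is unknown. No noise-only sample is available. When $K=0$, the largest eigenvalue of $Y_TY_T^{\sf H}$ behaves like $b_T+\sigma_TT^{-2/3}\,{\sf TW}$, where ${\sf TW}$ is a Tracy–Widom variable. An isotropic source produces an isolated eigenvalue when its power exceeds a limit $p_T$. The numbers $b_T,\sigma_T,p_T$ all depend on $R_T$.

Vinogradova, Couillet and Hachem [1] showed that strong sources can be counted, measured and localized without knowing $R_T$. Their detector has no calibrated false alarm rate, and they left open the estimation of the edge and of the scale. To set a threshold, one must locate $b_T$ with error $o(T^{-2/3})$, that is, better than the largest noise eigenvalue does.

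We solve this problem with the best possible accuracy. For the edge, the local minimax mean square error is
$$
(1+o(1))\,\frac{u_b^4\,\Lambda(u_b)^2}{2}\,\frac{\log^2T}{T^2},
$$
with $u_b$ and $\Lambda$ defined in Section II. The lower bound applies to every estimator based on the whole matrix $Y_T$.

### B. Literature review

The Tracy–Widom limit for general $R_T$ is due to [2], [3]. The usual way around the unknown constants is to cancel them in ratios of eigenvalue gaps [4], [5]. Ke, Ma and Lin [6] estimate them by fitting a parametric noise model to the bulk. Without such a model, Dörnemann and Lopes [7] give a consistent estimator of the scale and estimate the edge by the largest eigenvalue. Ding, Hu and Xie [8] construct a confidence interval for the edge whose length exceeds $T^{-2/3}$ by a power of $T$.

G-estimators [9], [10] reach nearly the rate $1/T$ for contour integrals that stay away from the sample spectrum. Our parameters are attached to points of that spectrum. So are the limiting density and the shrinkage function of [11], which are usually estimated by kernel smoothing [12], [13]. We know of no earlier minimax result for these quantities. The likelihood of the sample eigenvalues is understood for finite rank perturbations of white noise [14], and [15] optimizes over linear spectral statistics in colored noise. Our lower bound needs perturbations of colored noise whose rank is a power of $T$.

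Several ideas are borrowed. Regressing ordered eigenvalues on $i^{2/3}$ goes back to Onatski [16], and [17] recovers parameters from the limiting edge process. Our efficient estimator corrects a minimum distance fit, in the spirit of [18], by a Carleman continuation formula [19]. Logarithmic cutoffs are classical in the estimation of analytic functions [20]. The smoothing step in the lower bound is inspired by the homogenization of Dyson Brownian motion [21] and the eigenvector moment flow [22].

Section II gives the assumptions. Section III constructs the detector and the estimators. Section IV states and proves the optimality theorems, and Section V concludes. Four technical lemmas are proved in the appendix.

*Notations:* We set $n=\min(N,T)$ and $L=\log T$. The positive constants $C,\gamma$ may change from line to line. An event holds with overwhelming probability (w.o.p.) if its complement has probability $O(T^{-D})$ for every $D$. We write $X\prec y$, or $X=O_\prec(y)$, if $|X|\le T^\varepsilon y$ w.o.p. for every $\varepsilon>0$. This notation absorbs powers of $L$. Contours are positively oriented, and $g[y,y']$ denotes a divided difference.

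## II. Assumptions and known results

**Assumption 1.** $c_T=N/T\to c\in(0,\infty)\setminus\{1\}$.

### A. Hypotheses on the noise matrix

**Assumption 2.** The entries of $W_T$ are independent $\mathcal{CN}(0,1/T)$ variables.

**Assumption 3.** The eigenvalues $r_1,\dots,r_T$ of $R_T$ lie in a fixed compact interval $I\subset(0,\infty)$ of positive length. Their empirical measure $\nu_T$ converges weakly to a measure $\nu$ such that
$$
\int\frac{t^2}{(y-t)^2}\,\nu(dt)\in(c,\infty]\qquad\text{for all }y\in I .
$$

No rate of convergence is assumed, and nothing is assumed about the eigenvectors of $R_T$. The last condition makes the sample spectrum a single bulk without outliers. Spatially correlated noise is covered by transposition.

To the pair $(c,\nu)$ we attach
$$
G(u)=\int\frac{\nu(dt)}{u-t},\qquad x(u)=(c-1)u+u^2G(u),\qquad 
\Omega=\Big\{u\in\mathbb C:\int\frac{t^2\,\nu(dt)}{|u-t|^2}\ge c\Big\},
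$$
$$
H(u,v)=x[u,v]=c-\int\frac{t^2\,\nu(dt)}{(u-t)(v-t)} .
$$
Let $\mu$ be the limiting spectral measure of $V_TV_T^{\sf H}$. Let $m(z)=\int(y-z)^{-1}\mu(dy)$ and $w(z)=-1/(c\,m(z))$. The Marchenko–Pastur equation then reads $x(w(z))=z$ [23]. On the support of $\mu$, $m$ and $w$ denote limits from above. A subscript $T$ marks the same objects built from $(c_T,\nu_T)$.

**Lemma 1.** *The following statements hold for $(c,\nu)$. They also hold, with uniform constants and neighborhoods, for all pairs $(c',\nu')$ close enough to $(c,\nu)$ with $\nu'$ supported in $I$.*

1. *$\partial\Omega$ is an analytic Jordan curve that surrounds $I$, avoids $0$, and meets $\mathbb R$ at two points $u_a<u_b$. These are the only zeros of $x'$ on $\partial\Omega$, and they are simple. The map $x$ sends $\mathbb C\setminus\Omega$ conformally onto $\mathbb C\setminus[a,b]$, where $a=x(u_a)>0$ and $b=x(u_b)$. Its inverse is $w$.*
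2. *The map $\varphi\mapsto w(\frac{a+b}2+\frac{b-a}2\cos\varphi)$, $\varphi\in[0,\pi]$, extends to a regular analytic parametrization of $\partial\Omega$. We have $\mu=(1-1/c)_+\delta_0+f(y)dy$. The functions $\Re m(y)$ and $f(y)/\sqrt{(y-a)(b-y)}>0$ extend analytically to a neighborhood of $[a,b]$.*
3. *Let $\chi$ map ${\rm int}\,\Omega\setminus I$ conformally onto an annulus $\{\varrho<|\zeta|<1\}$, with $\chi(u_b)=1$. Then $\chi$ extends univalently to a neighborhood $\mathcal U$ of $\partial\Omega$. On $\mathcal U^2$, the function $H(u,v)/(\chi(u)\chi(v)-1)$ is analytic and bounded away from $0$ and $\infty$.*
4. *If the functions $x$ of two such pairs differ by at most $\delta$ on a fixed large circle, then their numbers $\varrho$, and their functions $x$ and $\chi$ on $\mathcal U$, differ by $O(\delta^\gamma)$.*

The proof is in Appendix A. The function $\omega=\log|\chi|/\log\varrho$ is the harmonic measure of $I$ in ${\rm int}\,\Omega\setminus I$. Our constants involve its normal derivative
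$$
\Lambda(u)=\frac{|\chi'(u)|}{\log(1/\varrho)},\qquad u\in\partial\Omega .
$$

The edge, the detectability limit of [1], and the Tracy–Widom scale are
$$
b=x(u_b),\qquad p=\frac{c}{G(u_b)},\qquad \sigma=\Big(\frac{u_b^4\,x''(u_b)}2\Big)^{1/3}.\tag{2}
$$
We also consider $\Psi(m(y))$, where $y\in(a,b)$ is fixed and $\Psi$ is a smooth real function on $\mathbb C_+$ with $\nabla\Psi(m(y))\ne0$. The choice $\Psi=\Im m/\pi$ gives the density. The choice $\Psi=1/(y|m|^2)$ gives, up to the factor $1/c$, the shrinkage function of [11]. Our targets are the finite-$T$ values $b_T$, $p_T$, $\sigma_T$ and $\Psi(m_T(y))$.

### B. Hypotheses on the signal matrix

**Assumption 4.** $A_T=U_TB_T^{\sf H}$ is deterministic, with $U_T^{\sf H}U_T=I_K$, $K\ge0$ fixed, and $\sup_T\|B_T\|<\infty$. The eigenvalues of $c_T^{-1}B_T^{\sf H}(u_{b,T}-R_T)^{-1}B_T$ stay away from $1$.

Thus no source sits exactly at the detectability limit. The isotropy hypothesis of [1] is not needed. Random signals independent of $W_T$ are handled by conditioning.

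### C. Results on the noise matrix

Let $\lambda_1\ge\dots\ge\lambda_n$ be the nonzero eigenvalues of $V_TV_T^{\sf H}$, and let $Q(z)=(V_TV_T^{\sf H}-z)^{-1}$. Define $\gamma_i\in[a_T,b_T]$ by $N\mu_T((\gamma_i,\infty))=i$. Lemma 1 verifies the edge and bulk regularity conditions of Knowles and Yin [24]. Items 1 and 2 below follow from their rigidity theorem and anisotropic local law. Item 3 is from [2], [3].

**Theorem 1.** *Under Assumptions 1–3:*

1. *$|\lambda_i-\gamma_i|\prec T^{-2/3}\min(i,n+1-i)^{-1/3}$, uniformly in $i$.*
2. *Uniformly for $C^{-1}\le|z|\le C$ with ${\rm dist}(z,[a_T,b_T])\ge L^{-3}$, the bilinear forms in deterministic unit vectors of the following matrices are $O_\prec(T^{-1/2})$:*
$$Q-m_TI_N,\qquad QV_T,\qquad V_T^{\sf H}QV_T-R_T(R_T-w_T)^{-1}.$$
3. *$T^{2/3}(\lambda_1-b_T)/\sigma_T$ converges in law to the complex Tracy–Widom distribution.*

Item 1 gives
$$
\sum_{i\le n}g(\lambda_i)-N\int gf_T\prec{\rm Lip}(g),\tag{3}
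$$
where the Lipschitz constant is taken on the $T^{-1/2}$-neighborhood of $[a_T,b_T]$.

## III. Source detection and parameter estimation

Let $\hat\lambda_1\ge\dots\ge\hat\lambda_N$ be the eigenvalues of $Y_TY_T^{\sf H}$. Let $\hat\mu$ be their empirical measure and $\hat m$ its Stieltjes transform.

### A. Self-calibrated detection

We begin with an elementary estimator that is within a factor $T^{o(1)}$ of optimal and does not use $I$. Let $d=\lceil L\rceil$ and $J=\lfloor n/d^4\rfloor$. Let $P$ be the polynomial of degree less than $d$ such that
$$
P\big((3\pi i/2T)^{2/3}\big)=\hat\lambda_i\qquad\text{for } i=l^3J,\quad l=1,\dots,d .
$$
Set $\check b=P(0)$ and $\check\sigma=-P'(0)$.

**Theorem 2.** *Under Assumptions 1–3, let $A_T$ be any matrix of rank at most $K\le T^{1/4}$, possibly dependent on the noise. Then*
$$|\check b-b_T|+|\check\sigma-\sigma_T|\prec(1+K)/T .$$

*Proof.* By Lemma 1 and (2), $N\mu_T((b_T-y,b_T))$ equals $\frac{2T}{3\pi}(y/\sigma_T)^{3/2}$ times an analytic function of $y$ with value $1$ at $0$. Hence $\gamma_i=q((3\pi i/2T)^{2/3})$ for small $i/T$, where $q$ is analytic and bounded on a fixed disc, $q(0)=b_T$ and $q'(0)=-\sigma_T$.

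Weyl's inequalities give $\lambda_{i+K}\le\hat\lambda_i\le\lambda_{i-K}$. By Theorem 1, $\hat\lambda_i-\gamma_i\prec(1+K)/T$ at the selected indices.

The interpolation nodes are $l^2h$, with $h\asymp d^{-8/3}$. The $l$-th Lagrange polynomial has modulus $2(d!)^2/((d-l)!(d+l)!)\le2$ at $0$, and its derivative there has modulus at most $4/h$. The random errors are therefore amplified by at most a power of $L$. By Hermite's formula, the interpolation error for $q$ on the disc of radius $d^2h$ is $O((Cd^2h)^d)$. This is smaller than every power of $T$. ∎

**Corollary 1.** *In the setting of Theorem 2, let ${\sf q}_\alpha$ be the $(1-\alpha)$-quantile of the Tracy–Widom law, and let*
$$\hat K=\#\{i:\hat\lambda_i>\check b+\check\sigma\,{\sf q}_\alpha T^{-2/3}\}.$$
*The threshold differs from the oracle threshold $b_T+\sigma_T{\sf q}_\alpha T^{-2/3}$ by $O_\prec(T^{-3/4})$. If $K=0$, then $\mathbb P(\hat K>0)\to\alpha$. In general, $\limsup\mathbb P(\hat K>K)\le\alpha$.*

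*Proof.* Combine Theorem 2, Theorem 1-3) and $\hat\lambda_{K+1}\le\lambda_1$. ∎

**Remark 1.** The proof of Theorem 2 uses only a uniformly analytic square-root edge and rigidity near that edge. It applies to any noise with these two properties. For noise correlated in both space and time, rigidity at a regular edge is proved in [25].

### B. Efficient estimators

We now assume that the interval $I$ is known, while $\nu$ remains unknown.

*Pilot.* Choose measurably a probability measure $\tilde\nu$ on $I$ whose Marchenko–Pastur law $\tilde\mu$, at ratio $c_T$, minimizes the Kolmogorov distance to $\hat\mu$ up to $1/T$. A tilde marks the objects built from $(c_T,\tilde\nu)$.

*Correction.* For any pair as in Lemma 1, define
$$
k=\Big\lceil\frac{L+\sqrt L}{\log(1/\varrho)}\Big\rceil,\qquad \Gamma=\{|\chi|=1+1/L\},\qquad \mathcal C=x(\Gamma),
$$
and, for $|\chi(u)|<|\chi(v)|$,
$$
\kappa(u,v)=\frac{\chi'(u)}{\chi(v)-\chi(u)}\Big(\frac{\chi(v)}{\chi(u)}\Big)^{k+1}=\sum_{l\le k}\chi'(u)\chi(u)^{-l-1}\chi(v)^l .
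$$
Set
$$
\hat G(u)=\tilde G(u)-\frac{c_T}{2\pi\imath}\oint_{\tilde{\mathcal C}}\tilde\kappa(u,\tilde w(z))\,\big(\hat m(z)-\tilde m(z)\big)\,dz,\tag{4}
$$
and $\hat x(u)=(c_T-1)u+u^2\hat G(u)$.

*Substitution.* Let $\hat u_b$ be the real zero of $\hat x'$ nearest to $\tilde u_b$, and define $\hat b,\hat p,\hat\sigma$ by (2). For the bulk parameter, let $\hat w$ be the solution of $\hat x(u)=y$ nearest to $\tilde w(y)$, and use $\Psi(-1/(c_T\hat w))$. An estimate is set to $0$ if one of the steps is undefined or if its modulus exceeds $T$.

## IV. Second order performance analysis

### A. Main results

To each parameter $\vartheta$ we attach an order $j$ and a constant ${\sf v}$. In the first three rows, all functions are evaluated at $u_b$.

| $\vartheta$ | $j$ | ${\sf v}$ |
|---|---|---|
| $b$ | $0$ | $u_b^4\Lambda^2/2$ |
| $p$ | $1$ | $\big(cG'/(G^2x'')\big)^2\,u_b^4\Lambda^4/4$ |
| $\sigma$ | $2$ | $\big(\sigma/(3x'')\big)^2\,u_b^4\Lambda^6/6$ |
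| $\Psi(m(y))$ | $0$ | $\lvert\nabla\Psi(m(y))\rvert^2\,\Lambda(w(y))^2/\big(4c^2\lvert x'(w(y))\rvert^2\big)$ |

**Theorem 3.** *Under Assumptions 1–4, each estimator $\hat\vartheta$ of Section III-B satisfies*
$$
\frac{T}{L^{j+1}}(\hat\vartheta-\vartheta_T)\xrightarrow{\ \mathcal L\ }\mathcal N(0,{\sf v}),\qquad
\frac{T^2}{L^{2j+2}}\,\mathbb E(\hat\vartheta-\vartheta_T)^2\to{\sf v}.
$$

Let $\mathcal R_T(\delta)$ be the set of Hermitian $T\times T$ matrices with spectrum in $I$ and spectral measure within Lévy distance $\delta$ of $\nu$.

**Theorem 4.** *Under Assumptions 1–3, let $A_T=0$. For every small $\delta>0$,*
$$
\liminf_{T\to\infty}\ \frac{T^2}{L^{2j+2}}\ \inf_{g}\sup_{R\in\mathcal R_T(\delta)}\mathbb E_R\big(g(Y_T)-\vartheta_T(R)\big)^2\ \ge\ {\sf v},\tag{5}
$$
*where the infimum is over all measurable functions $g$. The estimator $\hat\vartheta$ attains this bound:*
$$
\lim_{\delta\downarrow0}\limsup_{T\to\infty}\ \frac{T^2}{L^{2j+2}}\sup_{R\in\mathcal R_T(\delta)}\mathbb E_R\big(\hat\vartheta-\vartheta_T(R)\big)^2={\sf v}.\tag{6}
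$$

Since $\hat\vartheta$ does not depend on $\nu$, it is locally minimax at every admissible $\nu$ simultaneously. The pilot estimates ${\sf v}$ consistently. Hence, with $z_{\alpha/2}$ the upper normal quantile,
$$
\hat b\pm z_{\alpha/2}\,\frac{\tilde u_b^2\,\tilde\Lambda(\tilde u_b)\log T}{\sqrt2\,T}
$$
covers $b_T$ with probability tending to $1-\alpha$.

**Remark 2 (narrowband array processing).** Consider the array model of [1], with ARMA noise whose power spectrum is positive and nonconstant. Let $I$ be the range of this spectrum. The spectrum is Lipschitz, so $\nu([y-\varepsilon,y+\varepsilon])\ge\varepsilon/C$ for $y\in I$ and small $\varepsilon$. The integral in Assumption 3 is then infinite on $I$. That assumption therefore holds for $I$ and for slightly larger intervals. By [1, Lemma 1], Assumption 4 holds almost surely when no source power equals $p$. Theorem 3 thus applies conditionally on the signals.

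### B. Proof of Theorem 3

In this subsection, deterministic objects without a subscript refer to $(c_T,\nu_T)$, except for the limit ${\sf v}$.

*Linearization.* A variation $\delta G$ produces $\delta x=u^2\delta G$ and
$$
\delta b=\delta x(u_b),\qquad \delta u_b=-\frac{\delta x'(u_b)}{x''(u_b)},\qquad \delta m(y)=-\frac{\delta G(w(y))}{c_T\,x'(w(y))}.
$$
For $b$, $p$ and $\sigma$, the term of $\delta\vartheta$ containing the highest derivative of $\delta G$ is therefore $d_ju_b^2\,\delta G^{(j)}(u_b)$, where
$$d_0=1,\qquad d_1=\frac{c_TG'}{G^2x''},\qquad d_2=\frac{\sigma}{3x''}.$$

For $l\in\mathbb Z$, let $e_l$ be the variation of $\vartheta$ in the direction $\delta G=-\chi'\chi^{-l-1}$. It is real, and $|e_l|\le C(1+|l|)^j$. At the edge, $|e_l|\sim|d_j|u_b^2\chi'(u_b)^{j+1}l^j$ as $l\to\infty$. In the bulk,
$$e_l=\frac{|\nabla\Psi|\,|\chi'|}{c_T|x'|}\cos(l\varphi+\varphi_0),$$
where $\varphi=\arg\chi(w(y))$ stays away from $0$ and $\pi$. In all four cases,
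$$
\sum_{l=1}^{k'}l\,e_l^2\sim{\sf v}\,\big(k'\log(1/\varrho)\big)^{2j+2}\qquad\text{as }k',T\to\infty .\tag{7}
$$

*Fluctuations.* Put $\Delta(z)={\rm Tr}\,Q(z)-Nm(z)$ and
$$Z_l=\frac1{2\pi\imath}\oint_{\mathcal C}\chi(w(z))^l\,\Delta(z)\,dz .$$
The contour $\mathcal C$ is at distance at least $1/(CL^2)$ from $[a,b]$, so $\Delta\prec1$ on it by (3). To have deterministic polynomial bounds, we omit from $Z_l$ the part of $\mathcal C$ where $|\Im z|<T^{-5}$. This changes the sums below by $O_\prec(T^{-5})$. The next lemma, proved in Appendix B, shows that the $Z_l/\sqrt l$ behave like independent standard Gaussian variables for large $l$.

**Lemma 2.** *Let $\phi_l$ be real numbers with $\sum_l|\phi_l|(1+1/L)^l\le L^C$, and let $Z=\sum_l\phi_lZ_l$. For $\Phi(y)=y$, and for $\Phi(y)=e^{\imath ty}$ with $|t|\le1$,*
$$
\mathbb E[Z\Phi(Z)]={\sf V}\,\mathbb E\Phi'(Z)+O(T^{-1/3}),\qquad {\sf V}=\sum_{l\ge1}l\phi_l^2+O\Big(\big(\sum_l|\phi_l|e^{-\gamma|l|}\big)^2\Big).
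$$

*The pilot.* Rigidity and interlacing show that the Kolmogorov distance from $\hat\mu$ to $\mu_T$ is $O_\prec(1/T)$. The same then holds for $\tilde\mu$. Inverting the Stieltjes transforms near infinity gives $\tilde x-x\prec1/T$ on a large circle. In particular, $\tilde\nu$ lies w.o.p. in any fixed neighborhood of $\nu$.

By Lemma 1-4), the objects $\tilde x,\tilde\chi,\tilde\varrho$ are within $O_\prec(T^{-\gamma})$ of $x,\chi,\varrho$, and $|\tilde k-k|\le1$ w.o.p. Near $\mathcal C$, the Kolmogorov bound now gives $\tilde m-m\prec1/T$. Expanding $x(w(z))=\tilde x(\tilde w(z))$ at $z=\tilde x(v)$, we obtain
$$
G(v)-\tilde G(v)=-c_T\,\tilde x'(v)\,(m-\tilde m)(\tilde x(v))+O_\prec(T^{-2}),\qquad v\in\tilde\Gamma.\tag{8}
$$

*The bias.* Let $G_0$ be the Cauchy transform of any probability measure on $I$. Its Laurent expansion is
$$G_0=\chi'\sum_lg_l\chi^{-l-1},\qquad g_l=\frac1{2\pi\imath}\oint G_0\chi^l\,dv.$$
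Comparison with the Green function of $\mathbb C\setminus I$ gives $1-\omega(v)\le C\,{\rm dist}(v,I)^{1/2}$. Integrating at distance $l^{-2}$ from $I$ then yields $|g_l|\le Cl^2\varrho^l$ for large $l$. Hence, for $u$ within $O(1/L)$ of $\partial\Omega$ and inside $\Gamma$,
$$
\frac1{2\pi\imath}\oint_\Gamma\kappa(u,v)G_0(v)\,dv=G_0(u)+O\big(L^2T^{-1}e^{-\sqrt L}\big).
$$
Apply this formula, for the pilot's pair, to $G$ and to $\tilde G$. With (4) and (8), we get w.o.p., on $\mathcal U_T=\{||\chi|-1|\le1/(2L)\}$,
$$
T(\hat G-G)(u)=-\frac1{2\pi\imath}\oint_{\tilde{\mathcal C}}\tilde\kappa(u,\tilde w(z))\,N(\hat m-m)(z)\,dz+O\big(L^2e^{-\sqrt L}\big).\tag{9}
$$

*The sources.* We have
$$YY^{\sf H}-VV^{\sf H}=[U,VB]\begin{bmatrix}B^{\sf H}B&I_K\\I_K&0\end{bmatrix}[U,VB]^{\sf H}.$$
Sylvester's determinant identity and Theorem 1-2) give, near $\mathcal C$,
$$
\frac{\det(YY^{\sf H}-z)}{\det(VV^{\sf H}-z)}=D(w(z))+O_\prec(T^{-1/2}),\qquad D(u)=\det\big(I_K-c_T^{-1}B^{\sf H}(u-R)^{-1}B\big).
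$$
Every subsequential limit of $D$ has the form $\det(I_K-\int(u-t)^{-1}dM(t))$, with $M$ a nonnegative matrix measure on $I$. Testing against a null vector shows that its zeros outside $I$ are real and lie to the right of $I$. By Assumption 4, $u_b$ is not one of them. Thus $1/D$ and $D'/D$ are bounded on a fixed neighborhood of $\partial\Omega$, and near $\mathcal C$,
$$N(\hat m-m)=\Delta-\partial_z\log D(w(z))+O_\prec(T^{-1/2}).$$

*Conclusion.* In (9), move the contour to $\mathcal C$ and replace $\tilde\chi,\tilde w$ by $\chi,w$. This costs $O_\prec(T^{-\gamma})$. The term containing $D$ becomes a partial Laurent sum of $D'/D$, whose derivatives of each fixed order are bounded on $\partial\Omega$. By Cauchy's estimates, the derivatives of the other error terms are $o(1)$ there.

We also have $\hat G-G\prec1/T$ on $\mathcal U_T$. The roots that define $\vartheta_T$ are simple, so Rouché's theorem and Taylor's formula give, w.o.p.,
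$$T(\hat\vartheta-\vartheta_T)=\sum_{l\le\tilde k}e_lZ_l+O(1).$$
By Lemma 2, replacing $\tilde k$ by $k$ changes the sum by $O(L^{j+1/2})$ in $L^2$. For $Z=\sum_{l\le k}e_lZ_l$, Lemma 2 and (7) give $\mathbb EZ^2\sim{\sf V}\sim{\sf v}L^{2j+2}$. The same lemma shows that the characteristic function $\psi$ of $Z/\sqrt{\sf V}$ satisfies $\psi'(t)=-t\psi(t)+o(1)$ locally uniformly. This proves asymptotic normality. The exceptional event does not affect the risk because $|\hat\vartheta|\le T$. ∎

### C. Proof of Theorem 4

The main ingredient is a bound on the Fisher information carried by the singular values. It is proved in Section IV-D.

**Proposition 1.** *Let $R_T(\theta)$ be diagonal and continuously differentiable in $\theta$. At a point $\theta_T$, write $R$ for its value, $\dot R$ for its derivative, and*
$$F(u)=-{\rm Tr}\,\dot R(u-R)^{-1}.$$
*Suppose that $R$ satisfies Assumption 3, that $\|\dot R\|\le T^{-\varepsilon}$ for a fixed $\varepsilon\in(0,1)$, and that $|F|\le C$ within distance $1/L$ of $\partial\Omega_T$. Then every bounded real function $g$ of the singular values of $W_TR_T(\theta)^{1/2}$ satisfies, at $\theta_T$,*
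$$
|\partial_\theta\mathbb Eg|\le\mathcal J\,({\rm Var}\,g)^{1/2},\qquad 
\mathcal J=\Big(\frac1\pi\int_{\mathbb C\setminus\Omega_T}|F'|^2\Big)^{1/2}+C\|F\|_{L^2(\partial\Omega_T)}+o(1).
$$
*The integral is with respect to area, and the $o(1)$ does not depend on $g$.*

We now construct a least favorable path. Fix a small $\varepsilon>0$ and a large $M$. Start from diagonal matrices satisfying Assumption 3, with associated objects $\chi,\varrho,e_l$. Put
$$
k'=\Big\lfloor\frac{(1-4\varepsilon)L}{\log(1/\varrho)}\Big\rfloor,\qquad S=\sum_{l=1}^{k'}le_l^2,\qquad \psi_l=\frac{e_l}{\sqrt S},\qquad \Theta=\sum_{l=1}^{k'}\psi_l\chi^{-l}.
$$
Then $\sum l\psi_l^2=1$, and $|\psi_l|\le C/L$ by (7).

Parametrize $I$ by ${\sf t}(\varphi)=\chi^{-1}(\varrho e^{\imath\varphi})$, $\varphi\in[0,\pi]$. This function is decreasing. By Schwarz reflection of $\chi^{-1}$ across the circle of radius $\varrho$, its derivatives are bounded. On the upper side of $I$ we have $\Im\Theta=-h$, where
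$$h(\varphi)=\sum_l\psi_l\varrho^{-l}\sin l\varphi,\qquad \|h\|_{C^2}\le T^{1-3\varepsilon}\quad\text{for large }T.$$

Let $n_0=\lfloor T^{1-\varepsilon}\rfloor$. For $|\theta|\le M$ and $1\le i\le n_0$, define $\varphi_i(\theta)\in(0,\pi)$ by
$$n_0\varphi_i-\theta h(\varphi_i)=\pi(i-1/2).$$
Let $R_T(\theta)$ be the starting matrix with its first $n_0$ eigenvalues replaced by ${\sf t}(\varphi_i(\theta))$. It belongs to $\mathcal R_T(\delta)$ for large $T$. Its function $x$ near $\partial\Omega$, and the curve $\partial\Omega$ itself, differ from the starting ones by $O(T^{-\varepsilon})$. Moreover, $\|\dot R\|=O(T^{-2\varepsilon})$, and locally uniformly off $I$,
$$
F(u)=\sum_{i\le n_0}\frac{-{\sf t}'(\varphi_i)}{u-{\sf t}(\varphi_i)}\,\frac{h(\varphi_i)}{n_0-\theta h'(\varphi_i)}
=\frac1\pi\int_I\frac{\Im\Theta(t+\imath0)}{t-u}\,dt+O(T^{-2\varepsilon}).
$$
Indeed, the sum is a Riemann sum of mesh one in the variable $(n_0\varphi-\theta h(\varphi))/\pi$, and its summand has total variation $O(T^{-2\varepsilon})$.

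By Cauchy's formula, the last integral equals $\Theta(u)$ minus the Cauchy integral of $\Theta$ over a fixed outer curve $\{|\chi|=1+\gamma\}$. On that curve $\Theta=O(1/L)$. Consequently, uniformly in $|\theta|\le M$,
$$F=\Theta+O(1/L)\quad\text{on a fixed neighborhood of }\partial\Omega.\tag{10}$$

Write $F=\sum_{l\in\mathbb Z}F_l\chi^{-l}$. Green's formula gives $\pi^{-1}\int_{\mathbb C\setminus\Omega}|F'|^2=\sum_ll|F_l|^2$, which tends to $1$ by (10). Also $\|F\|^2_{L^2(\partial\Omega)}=O(1/L)$, and $F$ is bounded within distance $O(1/L)$ of $\partial\Omega$. Moving the curve by $O(T^{-\varepsilon})$ does not affect these estimates. Proposition 1 therefore applies with $\mathcal J=1+o(1)$. It does so along every sequence $\theta_T$, hence uniformly in $|\theta|\le M$.

Finally, $T\partial_\theta G_T=F'$, and $\Theta'=\sum l\psi_l(-\chi'\chi^{-l-1})$. The definition of $e_l$ and (10) give
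$$T\partial_\theta\vartheta_T=\sum_ll\psi_le_l+o(1)=\sqrt S+o(1).$$

Let $g$ be an estimator with maximal risk $r^2$ on $\mathcal R_T(\delta)$. Project it onto a bounded interval containing the range of $\vartheta_T$, and average it over left and right unitary multiplications of $Y_T$. The class $\mathcal R_T(\delta)$ is invariant under unitary conjugation, so neither step increases the maximal risk. We may thus assume that $g$ is a bounded function of the singular values.

We conclude as in [26]. Along the path, the bias of $g$ is at most $r$ in modulus. Its derivative is therefore at most $r/M$ in modulus at some $\theta$. At this point, Proposition 1 gives
$$\frac{\sqrt S+o(1)}T\le\frac rM+(1+o(1))\,r.$$
By (7), $S\sim{\sf v}((1-4\varepsilon)L)^{2j+2}$. Letting $M\to\infty$ and $\varepsilon\to0$ proves (5).

For (6), choose matrices in $\mathcal R_T(\delta)$ that nearly maximize the risk of $\hat\vartheta$. Along a subsequence, their spectral measures converge to some $\nu'$ within distance $\delta$ of $\nu$. For small $\delta$, Theorem 3 applies to $\nu'$. The constant ${\sf v}$ is continuous in $\nu'$ by Lemma 1-4). Together with (5), this proves (6). ∎

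### D. Proof of Proposition 1

The idea is to show that perturbing $R$ acts on the singular values like a smooth deterministic displacement. The Fisher information of such a displacement can be bounded explicitly.

*Heat flow.* View $\mathbb C^{N\times T}$ as a real Euclidean space with $\langle X,X'\rangle=\Re{\rm Tr}X^{\sf H}X'$. Derivatives carry the Hilbert–Schmidt norm. Put $\eta=T^{-\varepsilon/14}$ and $\tau=\eta^{1/8}$. Below, $s$ ranges over $[0,C_0\tau]$ for a large constant $C_0=C_0(\varepsilon)$. Lemma 1 and Theorem 1 apply uniformly to $R-s$, after a slight enlargement of $I$.

Let $\mathbb E_s$ be the expectation for $Y=W_T(R-s)^{1/2}$, and let $\|X\|_s^2=\mathbb E_s|X(Y)|^2$. Let $P_rX(Y)=\mathbb EX(Y+\sqrt r\,W')$, with $W'$ a copy of $W_T$. For bounded $X$, Itô's isometry gives
$$
\|X\|_s^2-\|P_rX\|_{s+r}^2=\frac1{2T}\int_0^r\|\nabla P_{r'}X\|_{s+r'}^2\,dr'.\tag{11}
$$
For a matrix-valued field $X$, put
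$$\ell_s(X)=\mathbb E_s\langle X,\dot Y\rangle,\qquad \dot Y=\tfrac12Y\dot R(R-s)^{-1}.$$
Then
$$
\partial_\theta\mathbb Eg=\ell_s(\nabla P_sg)\quad(s>0),\qquad \ell_s(X)=\ell_{s+r}(P_rX).\tag{12}
$$
The first identity follows by differentiating $\mathbb Eg=\mathbb E\,P_sg(W_T(R(\theta)-s)^{1/2})$. For the second, write $Y=Y'+\sqrt r\,W'$ and use $\mathbb E[Y'|Y]=Y(R-s)^{-1}(R-s-r)$.

*Equivariant fields.* Call $X$ equivariant if it commutes with left and right unitary multiplications and with complex conjugation. The field $\nabla P_sg$ is equivariant, and $P_r$ preserves equivariance.

Write the singular value decomposition as $Y=\sum_{i\le n}\varsigma_i\Pi_i$, where $\varsigma_i=\sqrt{\lambda_i}$ and the $\Pi_i$ are rank-one partial isometries. Invariance under the stabilizer of $Y$ shows that an equivariant field has the form $X=\sum_iX_i\Pi_i$ almost everywhere, with $X_i$ real functions of the singular values. If $X$ is smooth, then
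$$
|\nabla X|^2\ge\sum_{i<i'}\Big(\frac{X_i-X_{i'}}{\varsigma_i-\varsigma_{i'}}\Big)^2.\tag{13}
$$
To see this, take $Y$ diagonal and rotate the coordinates $i,i'$ on both sides. The matrices $Y$ and $X$ move along $E_{ii'}+E_{i'i}$, at speeds $\varsigma_i-\varsigma_{i'}$ and $X_i-X_{i'}$ respectively. These directions are mutually orthogonal.

*The displacement.* Let $F_s=F(\cdot+s)$, and let $w_s,f_s,[a_s,b_s]$ be associated with $R-s$. On $[a_s,b_s]$, define
$$
\upsilon(y)=\frac{\Im F_s(w_s(y))}{\pi Nf_s(y)}=\frac{|w_s(y)|^2\,\Im F_s(w_s(y))}{T\,\Im w_s(y)}.
$$
In the parametrization of Lemma 1-2), $T\upsilon$ is a smooth even periodic function of $\varphi$. By Cauchy's estimates, each of its derivatives is bounded by a power of $L$. Hence $\upsilon$ extends to a function supported in a fixed compact subset of $(0,\infty)$, with $\|\upsilon\|_{C^2}\le L^C/T$. Set
$$\xi_s(Y)=\sum_i\frac{\upsilon(\lambda_i)}{2\varsigma_i}\,\Pi_i .$$
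This field moves $\lambda_i$ at speed $\upsilon(\lambda_i)$. The next two lemmas are proved in Appendices C and D.

**Lemma 3.** *We have $\|\xi_s\|_s\le CT^{-1/2}$. For every smooth $\phi$ that is bounded together with its gradient, $|\mathbb E_s\langle\nabla\phi,\xi_s\rangle|\le\mathcal J\|\phi\|_s$.*

**Lemma 4.** *For deterministic $\phi$ supported in a fixed compact subset of $(0,\infty)$,*
$$\Big\|\sum_i\phi(\lambda_i)\langle\Pi_i,\dot Y-\xi_s\rangle\Big\|_s\le CT^{-\varepsilon/2}\|\phi\|_{C^4}.$$

*From smooth profiles to all equivariant fields.* Let $\mathcal N_s$ be the supremum of $|\ell_s(X)|/\|X\|_s$ over bounded equivariant fields. We claim that every smooth bounded equivariant field satisfies
$$
|\ell_s(X)-\mathbb E_s\langle X,\xi_s\rangle|\le CT^{-1/2}\Big[\eta\|X\|_s+\eta^{1/4}\big(\mathcal N_s+T^{-1/2}\big)\|\nabla X\|_s\Big].\tag{14}
$$

Take a nonnegative partition of unity $(\phi_\alpha)$ on $[a_s-\eta,b_s+\eta]$, with $O(1/\eta)$ terms and $\|\phi_\alpha\|_{C^4}\le C\eta^{-4}$. Each $\phi_\alpha$ is supported in an interval $J_\alpha$ of length $4\eta$ centered in $[a_s,b_s]$, and these intervals have bounded overlap.

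By rigidity, w.o.p. all the $\lambda_i$ lie in $[a_s-\eta,b_s+\eta]$, and each $J_\alpha$ contains $n_\alpha\ge T\eta^{3/2}/C$ of them. By the Cauchy–Schwarz inequality, the complementary event contributes $O(T^{-2})\|X\|_s$ to the left side of (14).

On the good event, let $\bar X_\alpha$ be the mean of the $X_i$ with $\lambda_i\in J_\alpha$. Split $X=X^\flat+X^\sharp$, where $X_i^\flat=\sum_\alpha\phi_\alpha(\lambda_i)\bar X_\alpha$. Set both parts to zero off the good event. They are bounded and equivariant.

Since $|\bar X_\alpha|\le|X|/\sqrt{n_\alpha}$ and $T^{-\varepsilon/2}=\eta^7$, Lemma 4 bounds the contribution of $X^\flat$ by
$$C\eta^{-1}(T\eta^{3/2})^{-1/2}\,\eta^7\eta^{-4}\|X\|_s\le CT^{-1/2}\eta\|X\|_s .$$
For the other part, convexity and (13) give
$$
|X^\sharp|^2\le\sum_\alpha\frac1{2n_\alpha}\sum_{\lambda_i,\lambda_{i'}\in J_\alpha}(X_i-X_{i'})^2\le\frac{C\eta^{1/2}}T|\nabla X|^2 .
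$$
The contribution of $X^\sharp$ is at most $(\mathcal N_s+\|\xi_s\|_s)\|X^\sharp\|_s$. This proves (14).

*Iteration.* Let $X$ be bounded and equivariant, with $\|X\|_s=1$. By (11), there is $r\in(0,\tau]$ such that
$$\|P_rX\|_{s+r}\le1,\qquad \|\nabla P_rX\|_{s+r}^2\le 2T/\tau.$$
Apply (14) to $P_rX$ at time $s+r$, and use (12). For large $T$, this gives
$$\mathcal N_s\le CT^{-1/2}+\eta^{1/8}\sup_{r\le\tau}\mathcal N_{s+r}.$$
We start from the trivial bound $\mathcal N_s\le\|\dot Y\|_s\le C\sqrt T$ and iterate $\lceil112/\varepsilon\rceil$ times. The result is $\mathcal N_s\le CT^{-1/2}$ for $s\le2\tau$.

*Conclusion.* Subtract a constant from $g$ and rescale it so that $\|g\|_0^2={\rm Var}\,g=1$. By (11), the function $s\mapsto\|\nabla P_sg\|_s^2$ is nonincreasing and has integral at most $2T$. It is therefore at most $2T/\tau$ for $s\ge\tau$. Applying (11) to $\nabla P_\tau g$, we find $s\in[\tau,2\tau]$ with $\|\nabla^2P_sg\|_s\le2T/\tau$. For this $s$, (12), (14) and Lemma 3 give
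$$|\partial_\theta\mathbb Eg|\le\mathcal J+C\big(\eta\tau^{-1/2}+\eta^{1/4}\tau^{-1}\big)=\mathcal J+o(1).\qquad∎$$

## V. Conclusion and research prospects

One observation of a large array determines the edge of its noise spectrum to within $\log T/T$, far below the Tracy–Widom scale, and no estimator does better in the minimax sense. We obtained the exact local minimax risk for the edge, the detectability limit, the scale, and the bulk parameters. The largest-eigenvalue test can be calibrated without knowing the noise covariance.

The exact constants are proved for complex Gaussian noise with a single bulk and $c\neq1$. They depend on the prior interval $I$, which the efficient estimator must know. The results are asymptotic and involve logarithmic cutoffs, and we have not studied their behavior at small $T$. The exact risk remains open when the noise is correlated in both space and time, and when a source lies at the detectability limit.

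## Appendix

### A. Proof of Lemma 1

The integral defining $\Omega$ is jointly lower semicontinuous in $(u,\nu)$. Hence a fixed neighborhood of $I$ lies in $\Omega$ for all nearby pairs. Off $I$, the function $H$ depends continuously on the pair, locally uniformly. This gives the uniformity in what follows.

1\) The function $E(u)=H(u,\bar u)$ increases strictly with $|\Im u|$. On $\mathbb R\setminus I$, it increases strictly with the distance to $I$. Its gradient therefore does not vanish on its zero set $\partial\Omega$, which is an analytic Jordan curve. Since $E(0)=c-1$, the curve avoids $0$. We have $\Im x(u)=E(u)\Im u$ and
$$
2\Re H(u,v)=E(u)+E(v)+\int t^2\Big|\frac1{u-t}-\frac1{\bar v-t}\Big|^2\nu(dt).\tag{15}
$$
Thus $x$ is injective outside $\Omega$ and real on $\partial\Omega$. On that curve, $x'(u)=H(u,u)$ vanishes only at real points. At those points $x''=2\int t^2(u-t)^{-3}d\nu\ne0$ and $x=u^2\int t(u-t)^{-2}d\nu>0$. The inverse of $x$ preserves $\mathbb C_+$ and solves the Marchenko–Pastur equation, so it equals $w$.

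2\) and 3) The implicit function theorem solves $H(u,\mathcal S(u))=0$ on a fixed neighborhood of $\partial\Omega$, with $\mathcal S(u)=\bar u$ on the curve. The map $u\mapsto\overline{\mathcal S(u)}$ is the reflection in $\partial\Omega$. By reflection, both $\chi$ and the exterior conformal map of $\Omega$ extend univalently to a fixed neighborhood.

The inverse of the exterior map is $w$ composed with the Joukowski map of $[a,b]$. This gives the parametrization in 2). In it, $\Re m$ is even in $\varphi$, while $f=\Im w/(\pi c|w|^2)$ is odd and has simple zeros, at $0$ and $\pi$ only. This proves the analyticity statements. The mass at $0$ is given in [23].

The function $H$ vanishes at the points $(u,\bar u)$, $u\in\partial\Omega$. By analytic continuation, it vanishes on the whole curve $\chi(u)\chi(v)=1$, so the quotient in 3) is analytic. By (15), $H$ has no other zero on $(\partial\Omega)^2$. Also $\partial_vH(u,\bar u)\ne0$, because $\nabla E\ne0$. The quotient is therefore nonzero on $(\partial\Omega)^2$, and hence on $\mathcal U^2$ for small $\mathcal U$.

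4\) The two-constants theorem carries the bound $\delta$ from the circle to a bound $O(\delta^\gamma)$ on compact subsets of $\mathbb C\setminus I$. The two curves $\partial\Omega$ are then at distance $O(\delta^\gamma)$. By the maximum principle, the two harmonic measures differ by $O(\delta^\gamma)$ on their common domain. The same holds, on compact subsets of that domain, for the analytic functions $2\partial_u\omega=\chi'/(\chi\log\varrho)$. The two-constants theorem extends this to a slightly smaller $\mathcal U$, with a smaller $\gamma$. Their periods determine $\varrho$, and integration from $u_b$ determines $\chi$. ∎

### B. Proof of Lemma 2

We may take $R_T$ diagonal. Let $\mathbf v_t$ be the columns of $V=V_T$, and let $\beta_t(z)=\mathbf v_t^{\sf H}Q(z)\mathbf v_t$. Put $\phi=\sum_l\phi_l\chi^l$. Up to an additive constant, $Z={\rm Tr}\,g(VV^{\sf H})$, where
$$g(y)=\frac1{2\pi\imath}\int\frac{\phi(w(z'))}{y-z'}\,dz'$$
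and the integral is over the truncated contour. Gaussian integration by parts in $\mathbf v_t$ gives
$$
\mathbb E[\beta_t\Phi(Z)]=\frac{r_t}T\,\mathbb E\big[{\rm Tr}Q\,(1-\beta_t)\Phi(Z)+\mathbf v_t^{\sf H}g'(VV^{\sf H})Q\mathbf v_t\,\Phi'(Z)\big].
$$
With $u=w(z)$ we have $T^{-1}{\rm Tr}Q=-1/u+\Delta/T$. Therefore
$$
\mathbb E\Big[\Big(\beta_t-\frac{r_t}{r_t-u}\Big)\Phi\Big]=\frac{r_tu}{T(u-r_t)}\,\mathbb E\big[\Delta(1-\beta_t)\Phi+\mathbf v_t^{\sf H}g'(VV^{\sf H})Q\mathbf v_t\,\Phi'\big].\tag{16}
$$
The sum over $t$ of the left sides is $z\,\mathbb E[\Delta\Phi]$.

For $z,z'$ near $\mathcal C$ and $v=w(z')$, Theorem 1-2) and Cauchy's estimates give, up to $O_\prec(T^{-1/2})$,
$$
1-\beta_t(z)=\frac u{u-r_t},\qquad \mathbf v_t^{\sf H}Q(z')Q(z)\mathbf v_t=\beta_t[z,z']=\frac{r_t}{(u-r_t)(v-r_t)H(u,v)} .
$$
The second relation may be differentiated in $z'$. Since $z-\int tu^2(u-t)^{-2}d\nu_T=ux'(u)$, summing (16) yields
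$$
x'(u)\,\mathbb E[\Delta(z)\Phi]=-\mathbb E[\Phi']\,\frac1{2\pi\imath}\oint_\Gamma\phi(v)\,\partial_u\partial_v\log H(u,v)\,dv+O(T^{-2/5}).
$$
Integrating against $\phi(u)\,du/(2\pi\imath)$ gives the claimed identity, with
$$
{\sf V}=-\frac1{(2\pi\imath)^2}\oint_\Gamma\oint_\Gamma\phi(u)\phi(v)\,\partial_u\partial_v\log H(u,v)\,du\,dv .
$$
This is the Bai–Silverstein variance [27], here on a contour that approaches the spectrum.

Change variables to $\zeta=\chi(u)$ and $\zeta'=\chi(v)$. By Lemma 1-3), the kernel $-\partial_\zeta\partial_{\zeta'}\log H$ is the sum of
$$(\zeta\zeta'-1)^{-2}=\sum_{l\ge1}l\,(\zeta\zeta')^{-l-1}$$
and a function that is analytic and bounded on a fixed neighborhood of the torus $|\zeta|=|\zeta'|=1$. The Laurent coefficients of the latter decay exponentially, which gives the formula for ${\sf V}$. ∎

### C. Proof of Lemma 3

Let $\Sigma$ be the real covariance operator of $Y$, so that $\|\Sigma^{-1}\|\le CT$. Put $\mathcal X=\langle\Sigma^{-1}Y,\xi_s\rangle-{\rm div}\,\xi_s$. Gaussian integration by parts gives
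$$
\mathbb E_s\langle\nabla\phi,\xi_s\rangle=\mathbb E_s[\phi\mathcal X],\qquad 
\mathbb E_s\mathcal X^2=\mathbb E_s\langle\xi_s,\Sigma^{-1}\xi_s\rangle+\mathbb E_s{\rm Tr}\big[(\nabla\xi_s)^2\big].
$$

Let $q(\varsigma)=\upsilon(\varsigma^2)/(2\varsigma)$. The Jacobian of the singular value map $\xi_s$ has the following eigenvalues (see [28]):

- $q[\varsigma_i,\varsigma_{i'}]$ and $q[\varsigma_i,-\varsigma_{i'}]$, for $1\le i,i'\le n$;
- $q(\varsigma_i)/\varsigma_i$, each with multiplicity $2|N-T|$.

On compact subsets of $(0,\infty)$, we have $q[\varsigma_i,\varsigma_{i'}]=\upsilon[\lambda_i,\lambda_{i'}]+O(|\upsilon(\lambda_i)|+|\upsilon(\lambda_{i'})|)$. We use the triangle inequality and replace sums by integrals through (3). With $\rho=Nf_s$, this gives
$$
\|\mathcal X\|_s\le\Big(\iint\upsilon[y,y']^2\rho(y)\rho(y')\,dy\,dy'\Big)^{1/2}+C\Big(T\int\upsilon^2\rho\Big)^{1/2}+o(1).
$$
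On $\partial\Omega_s$ we have $|x_s'(u)|\le C|\Im u|$. Hence $T\int\upsilon^2\rho\le C\|F_s\|_{L^2(\partial\Omega_s)}^2$. With (3), this also proves $\|\xi_s\|_s\le CT^{-1/2}$.

For the double integral, put $\mathcal E(g_1,g_2)=\iint_{\mathbb R^2}g_1[y,y']\,g_2[y,y']\,dy\,dy'$. Expanding the integrands shows that
$$\iint\upsilon[y,y']^2\rho(y)\rho(y')\,dy\,dy'=\mathcal E(\upsilon\rho,\upsilon\rho)-\mathcal E(\upsilon^2\rho,\rho).$$
By Douglas' formula, $\mathcal E$ is $2\pi$ times the Dirichlet product of the harmonic extensions to $\mathbb C_+$. The harmonic extension of $\upsilon\rho$ is $\pi^{-1}\Im F_s(w_s(z))$. By conformal invariance and symmetry,
$$\mathcal E(\upsilon\rho,\upsilon\rho)=\frac1\pi\int_{\mathbb C\setminus\Omega_s}|F_s'|^2 .$$
The harmonic extension of $\rho$ is $N\pi^{-1}\Im m_s$, with the pole at $0$ removed. By Lemma 1-2) and the Cauchy–Riemann equations, its normal derivative on $(a_s,b_s)$ is $O(T)$. Green's formula gives $|\mathcal E(\upsilon^2\rho,\rho)|\le CT\int\upsilon^2\rho$.

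Finally, replacing $s$ by $0$ changes the two integrals involving $F_s$ by $O(sL^C)=o(1)$. Thus $\|\mathcal X\|_s\le\mathcal J$, and the Cauchy–Schwarz inequality concludes. ∎

### D. Proof of Lemma 4

Here $r_t$, $\beta_t$, $\Delta$ and $w$ refer to $R-s$. Put $\dot\lambda_i=2\varsigma_i\langle\Pi_i,\dot Y\rangle$ and $\Xi=\dot R(R-s)^{-1}$. For bounded nonreal $z$, let
$$
\mathcal F(z)=\sum_i\frac{\dot\lambda_i}{\lambda_i-z}=\sum_t\frac{\dot r_t}{r_t}\beta_t(z)={\rm Tr}\,\Xi+z\,{\rm Tr}\,\Xi(Y^{\sf H}Y-z)^{-1}.
$$

Apply (16) with $\Phi=1$. We have $|1-\beta_t|\le C/|\Im z|$, and (3) gives $\mathbb E_s|\Delta|\le CT^{\varepsilon/2}|\Im z|^{-2}$. Hence
$$|\mathbb E_s\mathcal F(z)-F_s(w(z))|\le CT^{-\varepsilon/2}|\Im z|^{-3}.$$
Also $|\nabla\mathcal F|\le C\|\Xi\|\,|Y|\,|\Im z|^{-2}$ and $\mathbb E_s|Y|^2\le CT$. The Gaussian Poincaré inequality then gives ${\rm Var}\,\mathcal F(z)\le CT^{-2\varepsilon}|\Im z|^{-4}$.

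The function $F_s\circ w$ is the Stieltjes transform of $N\upsilon f_s\,dy$, since it is bounded, vanishes at infinity and has the corresponding jump across $[a_s,b_s]$. Apply the Helffer–Sjöstrand formula to $\phi_1(y)=\phi(y)/(2\sqrt y)$, with an almost analytic extension whose $\bar\partial$-derivative is $O(\|\phi\|_{C^4}|\Im z|^3)$. We obtain
$$\Big\|\sum_i\phi_1(\lambda_i)\dot\lambda_i-N\int\phi_1\upsilon f_s\Big\|_s\le CT^{-\varepsilon/2}\|\phi\|_{C^4}.$$
By (3), the integral can be replaced by $\sum_i\phi_1(\lambda_i)\upsilon(\lambda_i)$ at a cost $O(T^{-1/2})\|\phi\|_{C^1}$ in $L^2$. This sum equals $\sum_i\phi(\lambda_i)\langle\Pi_i,\xi_s\rangle$. ∎
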